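\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Tv}{\mathbf{T}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\Vv}{\mathbf{V}}

\title{A Short Proof That Rate-Compatible\\ Polar Codes Achieve Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hong, Hui and Mari\'c that rate-compatible polar codes achieve the symmetric capacities of any finite sequence of successively degraded binary-input channels. The proof rests on one matrix identity: when the codeword of a polar code is written as an array and its top rows are punctured, what remains is a stack of ordinary polar codewords. Consequently, no polarization theorem for punctured codes is needed. All transmissions share one row length and one chain of information sets, and the rates are adjusted by the number of rows alone. The puncturing pattern is explicit. For $k$ information bits, the complexity is $O(k\log k)$ and the error probability is at most $2^{-k^\beta}$ for any fixed $\beta<1/2$.
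\end{abstract}

\section{Introduction}

Polar codes \cite{Arikan} attain the symmetric capacity of a binary-input discrete memoryless channel (B-DMC) under successive cancellation (SC) decoding. When the channel is unknown to the transmitter, as in hybrid ARQ, one wants a \emph{rate-compatible} family: a fixed message is sent in installments, and each prefix of installments is a good code for its own channel.

Hong, Hui and Mari\'c \cite[Theorem 2]{HHM} proved that such families exist for every sequence of degraded channels, with one punctured polar code per installment. Their method, found independently by Li, Tse, Chen and Shen \cite{Li} and called \emph{incremental freezing} there, is to resend the bits that have become unreliable and to decode backwards. With equal block lengths the argument is very simple, but it gives only the rates $R,R/2,R/3,\ldots$. The extension to other rates in \cite{Li} adds new information bits in later transmissions, so the message is no longer fixed.

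For arbitrary capacities the installments need lengths that are not powers of two, and this is the hard part of \cite{HHM}. There, a capacity theorem for punctured codes is first proved by random puncturing, typical erasure patterns and a comparison with an erasure cascade. It is then applied to $K(K+1)/2$ constituent codes whose dimensions are matched exactly. Mondelli et al.\ \cite{Mondelli} give a concise account of the construction and remove the degradation hypothesis for symmetric channels, but they rely on the same puncturing theorem. Deterministic puncturing theorems were obtained by El-Khamy et al.\ \cite{ElKhamy} and by Shuval and Tal \cite{ShuvalTal}. Both use a periodic pattern to combine punctured with unpunctured positions first. They then polarize each of the resulting new channels and add up the capacities.

In this paper, we show that the analysis of punctured channels can be skipped altogether. We also puncture periodically, but we take the two Kronecker factors in the opposite order. A punctured codeword then consists of any desired number of ordinary polar codewords, each sent over the original channel. The equal-length argument of \cite{Li} applies to these rows and gives the whole theorem. The only asymptotic input is the polarization theorem for ordinary polar codes, which the proofs above use as well.

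Incremental freezing is due to \cite{HHM,Li}, and the nesting of information sets is in \cite[Lemma 4.7]{Korada}. The array form of the polar transform is standard; Bioglio, Condo and Land \cite{Bioglio} use it to decode product polar codes by rows and columns. Zhang et al.\ \cite{Zhang} make the related observation that decoding a polar step in reverse order gives back the two underlying channels. Our contribution is to use the array form in place of the puncturing theorem.

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:punct} states the identity. Section~\ref{sec:main} contains the results and an example, Section~\ref{sec:code} the code, and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rate-Compatible Codes}

Let $[n]=\{1,\ldots,n\}$. We write $I(W)$ for the symmetric capacity of a B-DMC $W$, and $W\succeq W'$ if $W'$ is $W$ followed by another channel.

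A \emph{rate-compatible family} encodes $k$ uniform message bits into $K$ transmissions of lengths $n_1,\ldots,n_K\ge1$. Its $i$th code consists of the first $i$ transmissions and has rate $R_i=k/(n_1+\cdots+n_i)$. Following \cite{HHM}, it is a family of \emph{rate-compatible polar codes} if each transmission is the output of one polar encoder, possibly punctured. A sequence of families with $k\to\infty$ is \emph{capacity-achieving} for $W_1,\ldots,W_K$ if, for every $i$, $\liminf R_i\ge I(W_i)$ and the block error probability of the $i$th code over $W_i$ tends to zero.

\subsection{Polar Codes}

All matrices are binary. For $N$ a power of two, let
\[
\Pv_N=\begin{bmatrix}1&0\\1&1\end{bmatrix}^{\otimes\log_2N}.
\]
This matrix is lower triangular and its own inverse. A polar encoder puts message bits in some coordinates of a row vector $v$, freezes the others to values known to the receiver, and outputs $v\Pv_N$.

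Let $v$ be uniform, and let $y$ be the result of sending $v\Pv_N$ over $W$. Let $p_j(W)$ be the error probability of the best guess of $v_j$ from $(y,v_1,\ldots,v_{j-1})$. The SC decoder visits $j=1,\ldots,N$ in order. If $v_j$ is not known in advance, it makes this guess, using its earlier decisions for $v_1,\ldots,v_{j-1}$. Encoding and SC decoding take $O(N\log N)$ operations \cite{Arikan}.

Since $p_j(W)$ is at most the Bhattacharyya parameter of the $j$th bit-channel, the polarization theorem \cite{Arikan,ArikanTelatar} gives, for every B-DMC $W$ and $0<\gamma<1/2$,
\begin{equation}\label{eq:polar}
\liminf_{N\to\infty}\frac1N\bigl|\{j\in[N]:p_j(W)\le2^{-N^\gamma}\}\bigr|\ge I(W).
\end{equation}

\begin{lemma}\label{lem:nest}
If $W\succeq W'$, then $p_j(W)\le p_j(W')$ for all $j$.
\end{lemma}

\section{Punctured Polar Codes}\label{sec:punct}

Let $M,N$ be powers of two and $1\le r\le M$. Write the input and the output of the polar transform $\Pv_{MN}$, column by column, as $M\times N$ arrays. Let $\Tv_r$ be the lower right $r\times r$ corner of $\Pv_M^{\mathsf T}$.

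\begin{lemma}\label{lem:rows}
Let $\Uv$ consist of the last $r$ rows of the input. If the first $M-r$ rows of the output are punctured, the transmitted array is
\[
\Vv\Pv_N,\qquad\text{where }\Vv=\Tv_r\Uv .
\]
Moreover, $\Tv_r^{-1}=\Tv_r$.
\end{lemma}

Thus each transmitted row is the length-$N$ polar encoding of a row of $\Vv$. Knowing a column of $\Uv$ is the same as knowing that column of $\Vv$. Unless stated otherwise, $M$ is the least power of two with $M\ge r$, so fewer than half of the coordinates are punctured. The first $M-r$ input rows play no role and are frozen to zero.

\section{Main Results}\label{sec:main}

The following is \cite[Theorem 2]{HHM}, with the error probability and complexity made explicit.

\begin{theorem}\label{thm:main}
For any B-DMCs $W_1\succeq\cdots\succeq W_K$ with $I(W_K)>0$, there is a capacity-achieving sequence of families of rate-compatible polar codes. For any fixed $0<\beta<1/2$, the sequence can be chosen to have a member for every large $k$, with error probabilities at most $2^{-k^\beta}$ and with $O(k\log k)$ encoding and decoding operations.
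\end{theorem}

The condition $I(W_K)>0$ is necessary, since otherwise the output of $W_K$ is independent of the message.

The next proposition is not used in proving Theorem~\ref{thm:main}. It shows that the construction also meets the convention of \cite{HHM} that frozen bits are zero, and recovers the other two theorems of that paper.

\begin{proposition}\label{prop:more}
Let the channels be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] All frozen bits may be taken to be zero. For symmetric channels nothing else changes. For general channels Theorem~\ref{thm:main} then holds with any $\beta<1/3$.
\item[(b)] The lengths $n_i$ may be prescribed, provided that the resulting rates tend to limits $\rho_1>\cdots>\rho_K>0$ with $\rho_i<I(W_i)$.
\item[(c)] \cite[Theorem 3]{HHM} If the capacities are distinct, they can be achieved without puncturing if and only if $I(W_1)/I(W_i)-I(W_1)/I(W_{i-1})$ is an integer power of two for each $i\ge2$.
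\item[(d)] \cite[Theorem 1]{HHM} For $0<\alpha<1$, $\beta<1/2$ and any B-DMC $W$, the polar code of length $2^m$ can be punctured to length $n=\lfloor(1-\alpha)2^m\rfloor$ so that at least $(I(W)-o(1))n$ of its bit-channels have error probability $O(2^{-n^\beta})$.
\end{enumerate}
\end{proposition}

\subsection{Main Idea}

Each transmission is an array with $N$ columns. Over $W_i$, a set $\Ac_i$ of about $NI(W_i)$ columns is reliable, and this set is the same in every array. When the target channel worsens, some columns cease to be reliable. We copy the message bits in those columns into the reliable columns of a new array, with as many rows as they need. Each transmission wastes at most one row, which is negligible when $N=o(k)$.

\subsection{Example}

Take $N=4$, $k=8$, $\Ac_1=\{2,3,4\}$, $\Ac_2=\{3,4\}$ and $\Ac_3=\{4\}$. With dots for frozen bits, the first two arrays are
\[
\Uv_1=\begin{bmatrix}\cdot&u_1&u_2&u_3\\ \cdot&u_4&u_5&u_6\\ \cdot&u_7&u_8&\cdot\end{bmatrix},\quad
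\Uv_2=\begin{bmatrix}\cdot&\cdot&u_1&u_4\\ \cdot&\cdot&u_7&\cdot\end{bmatrix}.
\]
The first transmission is a polar codeword of length $16$ with coordinates $1,5,9,13$ punctured. The array $\Uv_3$ carries $u_2,u_5,u_8,u_1,u_7$ in its last column. Over $W_3$, decoding $\Uv_3$ reveals column $3$ of both earlier arrays. Decoding $\Uv_2$ then gives $u_4$, after which only column $4$ of $\Uv_1$ is unknown.

\section{General Code Construction}\label{sec:code}

Fix $\gamma$ with $\beta<\gamma<1/2$. Let $N$ be the largest power of two not exceeding $k/\log_2k$, and put
\[
\delta=2^{-N^\gamma},\qquad \Ac_i=\{j\in[N]:p_j(W_i)\le\delta\}.
\]
By Lemma~\ref{lem:nest}, $\Ac_1\supseteq\cdots\supseteq\Ac_K$. By \eqref{eq:polar}, these sets are nonempty for large $k$.

\subsection{Encoding}

Let $\Dc_1$ be the set of all $k$ message bits, regarded as variables. For $i\ge2$, let $\Dc_i$ be the set of message bits lying in the columns $\Ac_{i-1}\setminus\Ac_i$ of $\Uv_1,\ldots,\Uv_{i-1}$. The array $\Uv_i$ has $N$ columns and
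\[
r_i=\bigl\lfloor|\Dc_i|/|\Ac_i|\bigr\rfloor+1
\]
rows. Write each bit of $\Dc_i$ once in its columns $\Ac_i$, in any fixed order, and freeze all other cells. The $i$th transmission is $\Vv_i\Pv_N$, where $\Vv_i=\Tv_{r_i}\Uv_i$.

By Lemma~\ref{lem:rows}, this transmission is the output of one punctured polar encoder, and $n_i=r_iN$. We therefore have a family of rate-compatible polar codes.

\subsection{Sequential Decoding}

After $i$ transmissions over $W_i$, recover $\Uv_b$ for $b=i,i-1,\ldots,1$ as follows.
\begin{enumerate}
\item Fill in the columns of $\Uv_b$ outside $\Ac_i$. Multiply them by $\Tv_{r_b}$ to get the same columns of $\Vv_b$.
\item Decode each row of $\Vv_b$ by SC, with the coordinates outside $\Ac_i$ known. Set $\Uv_b=\Tv_{r_b}\Vv_b$.
\end{enumerate}
Step 1 is possible because a cell of $\Uv_b$ outside the columns $\Ac_i$ is either frozen or holds a message bit in a column of $\Ac_{c-1}\setminus\Ac_c$, for some $b<c\le i$. In the latter case the bit belongs to $\Dc_c$, so it was recovered with $\Uv_c$. At the end, $\Uv_1$ contains the whole message.

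\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:nest}}

A receiver for $W$ can degrade its own outputs and then guess as a receiver for $W'$ would. The best guess does at least as well.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:rows}}

Since $\Pv_{MN}=\Pv_N\otimes\Pv_M$, an input array $\widetilde\Uv$ has output array $\Pv_M^{\mathsf T}\widetilde\Uv\Pv_N$. The matrix $\Pv_M^{\mathsf T}$ is upper triangular, so its last $r$ rows are $[\,\mathbf 0\;\;\Tv_r\,]$. This gives the formula. The lower right corner of $(\Pv_M^{\mathsf T})^2=\mathbf I$ gives $\Tv_r^2=\mathbf I$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Rate.} Taken together, the columns $\Ac_i$ of $\Uv_1,\ldots,\Uv_i$ contain every message bit exactly once, and at most $iN$ frozen cells. This is clear for $i=1$. Passing from $\Ac_{i-1}$ to $\Ac_i$ removes exactly the bits $\Dc_i$, and $\Uv_i$ restores them along with at most $|\Ac_i|\le N$ frozen cells. Hence
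\begin{equation}\label{eq:count}
k\le(r_1+\cdots+r_i)\,|\Ac_i|\le k+iN,
\end{equation}
and so
\[
R_i=\frac{k}{(r_1+\cdots+r_i)N}\ge\frac{|\Ac_i|}{N}\cdot\frac{k}{k+iN}.
\]
As $N=o(k)$, \eqref{eq:polar} gives $\liminf R_i\ge I(W_i)$.

\emph{Error probability.} Draw the frozen cells of $\Uv_1,\ldots,\Uv_K$ independently and uniformly. Each $\Uv_b$ is then uniform, and hence so is $\Vv_b$. For each row $v$ of $\Vv_1,\ldots,\Vv_i$ and each $j\in\Ac_i$, consider the guess of $v_j$ from the received row and the \emph{true} values $v_1,\ldots,v_{j-1}$. It is wrong with probability $p_j(W_i)\le\delta$, and by \eqref{eq:count} there are at most $k+iN$ such guesses. If the decoder errs, its first mistake is one of them. The error probabilities of the $K$ codes therefore sum to at most
\[
K(k+KN)\,2^{-N^\gamma},
\]
which is below $2^{-k^\beta}$ for large $k$. Fix frozen values for which this sum does not exceed its average.

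\emph{Complexity.} The arrays have $O(k)$ cells in total. Each row needs one polar encoding or SC decoding. Each column of $\Uv_b$ needs one multiplication by $\Tv_{r_b}$, which is a polar transform of length less than $2r_b$. The total cost is $O(k\log k)$.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:more}}

(a) The probability that the likelihood comparison for $v_j$ is wrong or tied is at most $2p_j(W_i)$. For symmetric channels this probability does not depend on $v$ \cite[Sec.~VI]{Arikan}. Any frozen values thus work, at the cost of a factor $2$ in the union bound.

For general channels, we let part of the message supply the randomness. Take $3\beta/2<\gamma<1/2$, let $N$ be the largest power of two not exceeding $k^{2/3}/\log_2k$, and let $s=\lceil\sqrt N\,\rceil$. Set aside $N$ message bits as a row $d$, and build the arrays for the other $k-N$ bits with zeros in the frozen cells. Below each array append $s-1$ zero rows and then $d$, and encode as before. This adds $KsN=o(k)$ symbols, so the limiting rates are unchanged.

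The last column of $\Tv_r$ is all ones. Every row of $\Vv_b$ is therefore $d$ plus a function of the other message bits, and is uniform. Since $\Tv_r$ is upper triangular, the last $s$ rows of $\Vv_1$ all equal $d$. Decoding these repetitions bit by bit recovers $d\Pv_N$, and hence $d$, except with probability $NZ^s$. Here
\[
Z=\sum_y\sqrt{W_i(y|0)W_i(y|1)}<1,
\]
because $I(W_i)>0$. Once $d$ is known, the decoder and its union bound apply as before. The error probability is at most $NZ^s+O(k)\delta$, which is below $2^{-k^\beta}$ for large $k$.

(b) Choose $\theta>1$ with $\theta\rho_i<I(W_i)$ for all $i$. Starting with $\Ac_K$, shrink the sets $\Ac_i$ to nested sets of sizes $\lceil\theta\rho_iN\rceil$. By \eqref{eq:count}, $(r_1+\cdots+r_i)N/k\to1/(\theta\rho_i)$. Taking differences gives $r_iN/n_i\to1/\theta<1$. Use Lemma~\ref{lem:rows} with $MN$ the least power of two that is at least $n_i$, and send $n_i-r_iN$ further coordinates, which the decoder ignores.

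(c) Suppose the stated differences are $2^{\ell_2},\ldots,2^{\ell_K}$. Apply (b) with $n_1=2^m$, $n_i=2^{m+\ell_i}$ and $k=\lfloor(1-\epsilon)I(W_1)n_1\rfloor$. Then $\rho_i=(1-\epsilon)I(W_i)$ and nothing is punctured. Let $\epsilon\to0$ slowly with $m$.

Conversely, each coded bit is an affine function of the message, so it is constant or uniform. Fano's inequality then forces $R_i\to I(W_i)$ in any capacity-achieving sequence. Thus $n_i/n_1=R_1/R_i-R_1/R_{i-1}$ tends to the stated difference, which is positive. A positive limit of integer powers of two is itself an integer power of two.

(d) Let $M$ be the largest power of two not exceeding $m$, and let $N=2^m/M$ and $r=\lfloor n/N\rfloor$. Transmit the last $r$ rows and any $n-rN$ other coordinates. With uniform input, the bit-channel of a cell in column $j$ of $\Uv$ sees the earlier columns of $\Uv$, and hence those of $\Vv$. Guessing the $r$ entries of column $j$ of $\Vv$ determines that cell with error probability at most $r\,p_j(W)$. Fix $\max\{\beta,0\}<\gamma<1/2$. By \eqref{eq:polar}, at least $rN(I(W)-o(1))$ cells have error probability at most $m2^{-N^\gamma}=O(2^{-n^\beta})$. Finally, $rN>n-N=(1-o(1))n$.\hfill$\blacksquare$

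\section{Conclusion}\label{sec:concl}

The capacity theorem for rate-compatible polar codes follows from ordinary polarization, the identity of Lemma~\ref{lem:rows}, the count \eqref{eq:count} and a union bound. Puncturing serves only to select the number of rows. The rows are shorter than the whole code by a logarithmic factor. This preserves the limiting rates and the range $\beta<1/2$, but no improvement at finite length is claimed.

\end{document}
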